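# Optimal Delaunay multifiltrations and the degree-Delaunay bifiltration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filter the union of balls around $n$ points in $\mathbb R^d$ by the radius and by $k$ functions on the points. For all $d$ and $k$, we construct an equivalent simplicial filtration of size $O(n^{\lceil (d+k)/2\rceil})$, compute it in expected time of the same order after sorting, and prove a matching lower bound for all 1-critical models. Delaunay-type models were previously known only for $k\le 2$. We also construct a degree-Delaunay bifiltration, an exact model of the degree-Čech bifiltration, as asked for by Alonso, Kerber, Lam, Lesnick and Rathod. Its size is optimal up to a logarithm in odd dimensions $d\ge3$. In those dimensions and in the plane, we show that minimal presentations of degree-Čech homology have worst-case size $\Theta(n^{\lceil d/2\rceil+1})$.

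## 1. Introduction

Let $X\subset\mathbb R^d$ be a set of $n$ points, not necessarily in general position, and let $B(x,r)$ denote a closed ball. We treat $d$ and $k$ as constants, take homology over a field, and measure time on a real RAM.

The *sublevel offset filtration* of $\gamma\colon X\to\mathbb R^k$ is
$$\mathcal O(\gamma)_{p,r}=\bigcup_{\gamma(x)\le p}B(x,r),\qquad (p,r)\in\mathbb R^k\times[0,\infty).$$
The *interlevel* filtration of a real function $\delta$ is the case $\gamma=(-\delta,\delta)$.

The *degree* of $x$ at radius $r$ is $|X\cap B(x,2r)|$. The *degree-offset bifiltration* is
$$\mathcal D(X)_{m,r}=\bigcup\{B(x,r): x \text{ has degree at least } m \text{ at radius } r\},$$
where $m\in\{1,\dots,n\}$ is ordered in reverse. Its nerve is the degree-Čech bifiltration [8, 18, 19], which is sensitive to density and needs no bandwidth parameter.

Two filtrations are *weakly equivalent* if they are joined by a zigzag of natural transformations that are pointwise homotopy equivalences. A *model* of a filtration $F$ is a finite CW complex with one grade for each cell, such that the cells of grade $\le z$ form subcomplexes and the resulting filtration is weakly equivalent to $F$. Models are thus 1-critical. The *size* of a model is its number of cells. We write $\operatorname{pres}F$ for the total number of generators and relations in minimal presentations of the homology modules of $F$.

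### Previous results

- For $k=0$, the Delaunay and Delaunay–Čech filtrations are models of size $O(n^{\lceil d/2\rceil})$ [4, 13]. Edelsbrunner and Pach [15] showed that Betti numbers attain this order.
- For $k=1$, Alonso, Kerber, Lam and Lesnick [1] obtain size $O(n^{\lceil (d+1)/2\rceil})$ in time $O(n^{\lceil d/2\rceil+1})$.
- For $k=2$, the same authors and Rathod [2] obtain size $O(n^{\lceil (d+1)/2\rceil+1})$ in time $O(n^{\lceil d/2\rceil+2})$. They formulate the problem for general indexing posets. They also pose the problem of a degree-Delaunay bifiltration, and present their work as a step towards it.
- The homology of $\mathcal D(X)$ can be computed from the $d$-skeleton of the degree-Čech bifiltration, which has size $O(n^{d+2})$ when all births are counted. The Delaunay core bifiltration of Blaser, Brun, Gardaa and Salbu [7] has size $O(n^{\lceil d/2\rceil+1})$, but it only approximates $\mathcal D(X)$, within a factor 2 in the radius.

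Related work treats Delaunay triangles over time windows [16], approximations for $k=1$ [10], and lower bounds for general metric spaces [20]. In fixed Euclidean dimension, we know of no earlier lower bound for arbitrary models of these filtrations beyond the one for $k=0$.

### New results

**Theorem A.** *Let $d,k\ge1$.*

1. *Every $\mathcal O(\gamma)$ has a simplicial model of dimension at most $d+k$ and size $O(n^{\lceil (d+k)/2\rceil})$. It can be computed in expected time $O(n\log n+n^{\lceil (d+k)/2\rceil})$.*
2. *For infinitely many $n$ there are inputs for which every model has size $\Omega(n^{\lceil (d+k)/2\rceil})$. The same bound holds for the total rank of free resolutions of the homology modules. For $k=2$ it holds even for interlevel filtrations.*

**Theorem B.** *Let $d\ge2$.*

1. *Every $\mathcal D(X)$ has a simplicial model of dimension at most $d+2$. Its size is $O(n^{\lceil d/2\rceil+1}\log n)$ for odd $d$ and $O(n^{d/2+2})$ for even $d$. It can be computed in expected time of the same order.*
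2. *For infinitely many $n$ there are sets $X$ for which both $\operatorname{pres}\mathcal D(X)$ and the size of every model are $\Omega(n^{\lceil d/2\rceil+1})$.*
3. *If $d=2$ or $d$ is odd, then $\operatorname{pres}\mathcal D(X)=O(n^{\lceil d/2\rceil+1})$. In the plane, $\operatorname{pres}\mathcal D(X)\le15n^2$.*

The algorithms are randomized and always correct. In low dimensions the orders of growth are as follows.

| Filtration | $d$ | Previous size | Previous time | New size and time | Lower bound |
|---|---|---|---|---|---|
| one function | 3 | $n^2$ | $n^3$ | $n^2$ | $n^2$ |
| two functions, interlevel | 2 | $n^3$ | $n^3$ | $n^2$ | $n^2$ |
| two functions, interlevel | 3 | $n^3$ | $n^4$ | $n^3$ | $n^3$ |
| degree | 2 | $n^4$ | $n^4$ | $n^3$ (presentation size $n^2$) | $n^2$ |
| degree | 3 | $n^5$ | $n^5$ | $n^3\log n$ | $n^3$ |

### Methods and their sources

We lift the points so that the conditions "lies in a ball" and "has grade at most $p$" together become a single linear inequality. The lift combines the usual paraboloid with exponential coordinates, which come from Bárány–Howe–Scarf [3] and the hull resolution of Bayer–Sturmfels [5]. Extra coordinates also underlie chromatic alpha complexes [12].

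Lemma 1 is a geometric analogue of the acyclicity criterion in [5], and its proof is related to that of Blaser and Brun [6]. Recording the history of an incremental construction as a complex follows [1, 22]. The arcs in our lower bounds are in the spirit of [15].

## 2. Three lemmas

A set of *sites* is a finite set $V$ with positions $x_i\in\mathbb R^d$, which may coincide. For $W\subset V$ and a ball $B$, let $W\cap B$ be the set of sites of $W$ positioned in $B$. Let $\operatorname{rad}\sigma$ be the radius of the smallest ball enclosing $\sigma\subset V$. A complex $K$ *on* $V$ need not use every site as a vertex. Its subcomplex of simplices contained in $W$ is denoted $K[W]$.

**Lemma 1.** *Let $Z$ be a poset, $(V_z)_{z\in Z}$ an increasing family of subsets of $V$, and $r\colon Z\to[0,\infty)$ order-preserving. Let $K$ be a simplicial complex on $V$ such that $K[V_z\cap B]$ is contractible whenever $B$ is a ball and $V_z\cap B\neq\emptyset$. Then the filtrations*
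$$K_z=\{\sigma\in K[V_z]:\operatorname{rad}\sigma\le r(z)\},\qquad O_z=\bigcup_{i\in V_z}B(x_i,r(z))$$
*are weakly equivalent.*

*Proof.* Put
$$E_z=\bigcup_{\sigma\in K_z}\Big(|\sigma|\times\bigcap_{i\in\sigma}B(x_i,r(z))\Big)\subset|K|\times\mathbb R^d .$$
These sets increase with $z$, and the projections $|K_z|\leftarrow E_z\to O_z$ are natural. The fibre over a relative interior point of $\sigma$ is the nonempty convex set $\bigcap_{i\in\sigma}B(x_i,r(z))$. The fibre over $v\in O_z$ is $|K[V_z\cap B(v,r(z))]|$, which is contractible.

All spaces and fibres are compact and semialgebraic, hence triangulable. By Smale's theorem [23] and Whitehead's theorem, a continuous surjection of compact triangulable spaces with contractible triangulable fibres is a homotopy equivalence. ∎

Taking $K$ to be the full simplex recovers the Čech model.

**Lemma 2.** *Let $T$ triangulate a convex polytope, and let $g\colon|T|\to\mathbb R$ be convex and affine on each simplex. If the set $R$ of vertices with $g<0$ is nonempty, then $T[R]$ is contractible.*

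*Proof.* The set $\{g<0\}$ is convex and contains $|T[R]|$. Each of its points has positive barycentric weight on $R$. Scale the weights of the other vertices down to zero, renormalizing as we go. This keeps $g$ negative, so it is a deformation retraction onto $|T[R]|$. ∎

Now fix bijections $\rho_1,\dots,\rho_k\colon V\to\{1,\dots,|V|\}$. A *range* is a set
$$R=\{i\in V: x_i\in B(v,r),\ \rho_j(i)\le\theta_j\text{ for all }j\},\qquad \theta_j\in\{0,\dots,|V|\}.$$
Lift each site to
$$\hat x_i=\big(x_i,\,M^{\rho_1(i)},\dots,M^{\rho_k(i)},\,|x_i|^2\big)\in\mathbb R^{d+k+1}.$$

**Lemma 3.** *If $M$ is large enough, then for every range $R$ there is an affine function $g_R$, with coefficient 1 on the last coordinate, such that $g_R(\hat x_i)<0$ for $i\in R$ and $g_R(\hat x_i)>0$ for $i\notin R$.*

*Proof.* Choose $r'>r$ so that no site has distance in $(r,r']$ from $v$. Set
$$g_R(x,y,h)=h-2\langle v,x\rangle+|v|^2-r'^2+\sum_{j=1}^kM^{-\theta_j-1/2}\,y_j. \tag{1}$$
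Then $g_R(\hat x_i)=|x_i-v|^2-r'^2+\sum_jM^{\rho_j(i)-\theta_j-1/2}$. As $M\to\infty$, this tends to $+\infty$ if some $\rho_j(i)>\theta_j$, and to $|x_i-v|^2-r'^2$ otherwise. There are finitely many ranges, so one $M$ serves for all. ∎

**General position and arithmetic.** The inequalities in Lemma 3 are strict. We therefore perturb the *lifted* points into general position, by an amount small enough to preserve them. Grades and radii always refer to the unperturbed input.

Neither $M$ nor the perturbation is computed. Our convex hull computations use only signs of constant-size determinants in the lifted coordinates. Simulation of simplicity [14] reduces each such sign to the signs of $O(1)$ unperturbed minors. Each minor is a polynomial in $M$ with $O(1)$ terms, and for large $M$ its sign is that of its leading coefficient. So every test takes constant time.

## 3. Any number of functions

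*Proof of Theorem A(1).* We allow any set $V$ of $n$ sites with grades $\gamma(i)\in\mathbb R^k$. If $n\le d+k+1$, use the full simplex. Otherwise let $\rho_j$ rank the sites by $\gamma_j$, breaking ties arbitrarily.

**Let $K$ be the complex of lower faces of $\operatorname{conv}\{\hat x_i\}$, and give $\sigma\in K$ the grade $(\gamma(\sigma),\operatorname{rad}\sigma)$.** Here "lower" refers to the last coordinate, and $\gamma(\sigma)$ is the coordinatewise maximum of $\gamma$ on $\sigma$. For $k=0$ this is the Delaunay–Čech filtration.

Dropping the last coordinate realizes $K$ as a triangulation of a convex polytope in $\mathbb R^{d+k}$. The lower hull is the graph of a convex function $\varphi$ on this polytope. Put $V_p=\{i:\gamma(i)\le p\}$, and suppose that $R=V_p\cap B$ is nonempty.

The set $R$ is a range. The function $g(u)=g_R(u,\varphi(u))$ is convex and affine on each simplex, and a vertex of $K$ has $g<0$ exactly when it belongs to $R$. For $i\in R$, the point $\hat x_i$ lies on or above the lower hull. Hence $g$ is negative somewhere, and therefore at some vertex. By Lemma 2, $K[R]$ is contractible. By Lemma 1, $K$ is a model.

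By the upper bound theorem [21], an $e$-dimensional polytope with at most $n$ vertices has $O(n^{\lfloor e/2\rfloor})$ faces. The randomized incremental algorithm [9] computes the hull of $n$ points in expected time $O(n\log n+n^{\lfloor e/2\rfloor})$. Here $e=d+k+1$, so $\lfloor e/2\rfloor=\lceil(d+k)/2\rceil$. Each grade takes constant time to compute. ∎

**General posets.** Let $(X_p)_{p\in P}$ be an increasing family of point clouds over a finite poset of order dimension $k$, so that $P$ embeds in $\mathbb R^k$. Make one site, with position $x$ and grade $p$, for each point $x$ and each minimal $p$ with $x\in X_p$. Restricting our model to $P\times[0,\infty)$ gives a filtration with $O(|V|^{\lceil(d+k)/2\rceil})$ simplices that is weakly equivalent to the offset filtration. This addresses the general problem formulated in [2].

## 4. The degree-Delaunay bifiltration

Let $t_m(x)$ be the least radius at which $x$ has degree at least $m$. Then $t_1\le\dots\le t_n$, and
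$$\mathcal D(X)_{m,r}=\bigcup_{t_m(x)\le r}B(x,r).$$
We call the one-parameter filtration with $m$ fixed a *row*. Each point is born $n$ times, so a direct use of Theorem A would involve a polytope on $n^2$ points. We instead sweep through polytopes that have only $O(n)$ vertices each.

*Proof of Theorem B(1).*

**The lift.** Let $V=X\times\{1,\dots,n\}$, where the site $(x,m)$ has position $x$ and belongs to row $m$. Let $\rho$ rank the sites by $t_m(x)$, breaking ties so that $\rho(x,m)<\rho(x,m+1)$. Use Lemma 3 with $k=1$, and identify each site with its lift
$$(x,\,M^{\rho(x,m)},\,|x|^2)\in\mathbb R^{d+2}.$$

Choose a simplex in $\mathbb R^{d+1}$ whose interior contains every $(x,|x|^2)$, $x\in X$. For each of its $d+2$ vertices $(a,h)$, add the auxiliary point $(a,M^{|V|+1},h)$. Call this set of points $A$. By (1), every $g_R$ is positive on $A$ when $M$ is large. Two facts follow.

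- **(F1)** A hyperplane strictly separates $(x,1),\dots,(x,m)$ from all other sites and from $A$. Indeed, these sites form the range with ball $B(x,0)$ and threshold $\rho(x,m)$.
- **(F2)** For $j>m$, the site $(x,j)$ is interior to the simplex $\operatorname{conv}(A\cup\{(x,m)\})$. Indeed, it lies on the open segment from $(x,m)$ to $(x,M^{|V|+1},|x|^2)$, which is a relative interior point of $\operatorname{conv}A$.

Both facts survive the perturbation into general position.

**The construction.** Compute the convex hull of $A$ and the sites of row $n$, and triangulate it by coning from one vertex. Then, for $m=n-1,\dots,1$, insert the sites of row $m$ in uniformly random order.

By (F1), each new site lies outside the current hull. Join it to all facets that it sees. This gives a triangulation of the new hull, in which the previous triangulation is the subcomplex induced on the old points.

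Let $T_m$ be the triangulation after row $m$, and let $K=T_1[V]$. The **degree-Delaunay bifiltration** is $K$, with $\sigma$ given the grade
$$\Big(\min_{(x,j)\in\sigma}j,\ \ \max\big\{\operatorname{rad}\sigma,\ \max_{(x,j)\in\sigma}t_j(x)\big\}\Big).$$

**Correctness.** Put $V_{m,r}=\{(x,j):j\ge m,\ t_j(x)\le r\}$. The positions of these sites are exactly the points with $t_m(x)\le r$. For a ball $B$, the set $R=\{(x,j):x\in B,\ t_j(x)\le r\}$ is a range.

The set $V_{m,r}\cap B$ consists precisely of the vertices of $T_m$ at which the affine function $g_R$ is negative. If it is nonempty, Lemma 2 shows that
$$K[V_{m,r}\cap B]=T_m[V_{m,r}\cap B]$$
is contractible. By Lemma 1, $K$ is a model of $\mathcal D(X)$.

**Size.** Every maximal simplex added during an insertion destroys one facet of the hull. It therefore suffices to count the facets ever created. By (F2), each hull has at most $n+d+2$ vertices, and hence at most $f=O(n^{\lfloor d/2\rfloor+1})$ facets.

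Condition on the set of the first $i$ sites inserted in a row. This set determines the hull, and the last site inserted is uniform among the $i$. Each facet has $d+2$ vertices, so the $i$-th insertion creates at most $(d+2)f/i$ facets in expectation. Summing over $i$ and over the rows gives $O(nf\log n)$. For odd $d$, this is $O(n^{\lceil d/2\rceil+1}\log n)$. Restarting whenever the count exceeds twice its expectation bound guarantees the size, at constant expected overhead.

For even $d$, note that the facets created by one insertion correspond to the facets of a vertex figure. This is a $(d+1)$-polytope with $O(n)$ vertices, so it has $O(n^{d/2})$ facets. The total is $O(n^{d/2+2})$ for every insertion order.

**Time.** Just before $(x,m)$ is inserted, $(x,m+1)$ is a vertex of the hull, by (F1). Afterwards it is interior, by (F2). So every facet at $(x,m+1)$ is visible from $(x,m)$, and no point location is needed. Starting from such a facet, the usual search through adjacent facets updates the hull in constant time per facet created or destroyed.

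Computing $\rho$ takes $O(n^2\log n)$ time, and the first hull takes expected time $O(f)$. Listing faces, removing duplicates by radix sort, and assigning grades all fit within the stated bound. ∎

The proof uses only the inequalities $t_1\le t_2\le\cdots$. It therefore also gives exact models of all the core bifiltrations of [7].

## 5. Minimal presentations

**Lemma 4.** *If the barcodes of all rows of $\mathcal D(X)$ have $b$ bars in total, then $\operatorname{pres}\mathcal D(X)\le3b$.*

*Proof.* For each bar $[s,e)$ of row $m$, take a generator at $(m,s)$. If $e<\infty$, take a relation killing it at $(m,e)$. If $m>1$, take a relation at $(m-1,s)$ expressing its image in terms of the generators of row $m-1$.

At any grade $(m,r)$, the relations of the second kind eliminate all generators from rows $m'>m$. The generators and first-kind relations of row $m$ present the homology at $(m,r)$. The remaining relations hold in homology, so they add nothing. ∎

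Row $m$ is the restriction of $\mathcal O(t_m)$ to the diagonal $p=r$. By Theorem A(1) with $k=1$, it has $O(n^{\lceil(d+1)/2\rceil})$ bars. For odd $d$, Lemma 4 now proves Theorem B(3).

In the plane this argument gives only $O(n^2)$ bars per row. The next proposition improves that to $5n$, which completes the proof of Theorem B(3). The use of Gauss–Bonnet for unions of discs goes back to Sz.-Nagy; see [17] for a recent application to offsets of a fixed set. Here we use it to control insertions.

**Proposition 5.** *Let $X\subset\mathbb R^2$ have $n$ points, let $t\colon X\to[0,\infty)$ be arbitrary, and put $U_r=\bigcup_{t(x)\le r}B(x,r)$. The filtration $(U_r)$ has at most $n$ bars in degree 0, at most $4n$ in degree 1, and none in higher degrees.*

*Proof.* The $n$ points generate $H_0$, and higher homology vanishes in the plane. It remains to treat $H_1$.

The sets $U_r$ are the sublevel sets of $v\mapsto\min_x\max\{t(x),|v-x|\}$. By stability [11], a sufficiently small perturbation of $X$ and $t$ cannot decrease the number of bars. So we may assume that no three points are collinear, no four are cocircular, and the values $t(x)$ are distinct and *generic*. A radius is generic if it is positive and is neither half the distance between two points of $X$ nor the circumradius of three.

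**A potential.** Let $U$ be the union of the discs of radius $r$ around some $Y\subset X$. Let $f_0,f_1,f_2$ count the simplices of its alpha complex, the nerve of the discs clipped to their Voronoi cells. This complex is homotopy equivalent to $U$, naturally in $r$ [4, 13]. Define
$$\Phi=2f_0-f_2 .$$

For generic $r$, the boundary $\partial U$ consists of disjoint simple closed curves made of circular arcs. At each corner, let $\alpha\in(0,\pi)$ be the angle of the complement of $U$. Define the *weight* of a part of $\partial U$ to be its length divided by $r$, plus the sum of its corner angles $\alpha$. We claim that
$$\operatorname{weight}(\partial U)=\pi\Phi. \tag{2}$$

Let $S$ be the number of corners. Gauss–Bonnet gives
$$\operatorname{length}(\partial U)/r-\sum(\pi-\alpha)=2\pi\chi(U),$$
so the weight is $\pi(S+2\chi(U))$.

Each edge of the alpha complex is dual to a Voronoi edge that meets $U$ in a segment. Each endpoint of this segment is either a corner or a Voronoi vertex dual to a triangle of the alpha complex. Each corner arises once, and each such Voronoi vertex three times. Thus $S=2f_1-3f_2$. Together with $\chi(U)=f_0-f_1+f_2$, this proves (2).

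**Growth.** Between consecutive values of $t$, the set $Y$ is fixed and its alpha complex grows. Bars of $H_1$ end only when triangles are added. Each triangle ends at most one bar and lowers $\Phi$ by 1.

**Insertion.** At $r=t(x)$, the disc $C=B(x,r)$ is added to the union $U$ of the earlier discs. By Alexander duality, the number $h$ of bars of $H_1$ ending here equals the number of bounded components of $\mathbb R^2\setminus U$ contained in $C$.

Consider the outer boundary curve of such a component, and suppose it has $S'$ corners. Its total turning is $\sum(\pi-\alpha)-\operatorname{length}/r=2\pi$. So its weight is $\pi(S'-2)$. The weight is positive, and therefore at least $\pi$. By genericity the curve lies in the interior of $C$. The insertion thus removes weight at least $\pi h$.

Now let $\lambda$ be the angular measure of $\partial C\cap U$. The new arcs have weight $2\pi-\lambda$. Consider a new corner $c$, where $\partial C$ meets $\partial B(y,r)$. The radii are equal, so the triangle $xcy$ is isosceles, and
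$$\alpha=\pi-\angle xcy=2\angle cxy .$$
This is exactly the angular measure of $\partial C\cap B(y,r)$. That arc lies in a component of $\partial C\cap U$ having $c$ as an endpoint. Each component has at most two endpoints, so the new corners have total weight at most $2\lambda$.

The added weight is at most $2\pi+\lambda\le4\pi$. By (2), the insertion changes $\Phi$ by at most $4-h$.

The potential starts at 0 and ends nonnegative, by (2). Hence at most $4n$ bars of $H_1$ end. All of them end, because $U_r$ is star-shaped for large $r$. ∎

## 6. Lower bounds

### 6.1 An invariant of all models

Given a model of $F$, place mass $(-1)^{\dim e}$ at the grade of each cell $e$. The resulting finitely supported signed measure $\mu$ satisfies
$$\mu(\{z':z'\le z\})=\chi(F_z)\quad\text{for all }z. \tag{3}$$
This determines $\mu$: if two such measures differed, (3) would fail at a minimal point of the support of their difference. So $\mu$ depends only on $F$, and every model has at least $\|\mu\|$ cells, where $\|\mu\|$ is the total variation.

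The generators of finite free resolutions of the homology modules, with alternating signs, also define a measure satisfying (3). Their total rank is therefore at least $\|\mu\|$.

With two parameters, the kernel of a finite presentation is free by Hilbert's syzygy theorem, and its rank is at most the number of relations. So in that case $\operatorname{pres}F\ge\|\mu\|/2$.

It remains to find inputs with large $\|\mu\|$.

### 6.2 Point sets with additive radii

Fix integers $q\ge2$, $0\le a\le q$ and $N\ge2$. We let $\varepsilon\to0$ with these integers fixed, so error terms may depend on them.

Let $u_1,\dots,u_q\in\mathbb R^{q-1}$ be the unit vertex vectors of a regular simplex centred at 0. In $\mathbb R^{q-1}\times\mathbb R^a$ we place *clusters* $Y_1,\dots,Y_q$ of $N$ points each. Each point has two labels $s,w$, and each cluster has a vector $e_i$. There are two kinds of cluster.

- There are $a$ *arc clusters*. Their vectors $e_i$ form an orthonormal basis of $\mathbb R^a$. Their points have $s=2,4,\dots,2N$ and $w=0$.
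- The others are *radial clusters*. They have $e_i=0$, and their points have $s=0$ and integer labels $w$.

We require each $x\in Y_i$ to satisfy
$$x=u_i+\varepsilon qs\,e_i+O(\varepsilon^2),\qquad |x|^2=1+\varepsilon^2q(s^2+w)+O(\varepsilon^3). \tag{4}$$
Unless stated otherwise, we take $x=\lambda u_i+\varepsilon qs\,e_i$, with $\lambda=1+O(\varepsilon^2)$ chosen to make the second equation exact. We also allow finitely many *central points* within distance $\varepsilon$ of 0.

Call a set $\sigma$ of these points *full* if it meets every cluster. For full $\sigma$, define the integers
$$\kappa_i=\Big(\frac{\max s-\min s}{2}\Big)^2+\max w,\qquad \kappa(\sigma)=\sum_{i=1}^q\kappa_i,$$
where the extrema defining $\kappa_i$ are taken over $\sigma\cap Y_i$.

**Lemma 6.** *If $\sigma$ is full, then $(\operatorname{rad}\sigma)^2=1+\varepsilon^2\kappa(\sigma)+O(\varepsilon^3)$. Otherwise, for small $\varepsilon$, $\operatorname{rad}\sigma$ is at most a constant less than 1.*

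*Proof.* If $\sigma$ misses $Y_j$, its points are within $O(\varepsilon)$ of $\{0\}\cup\{u_i:i\ne j\}$. Since $\langle u_i,u_j\rangle<0$, all points of the latter set are at distance less than 1 from $-\eta u_j$, for a small fixed $\eta>0$.

Now let $\sigma$ be full. Let $z_i=(\max s+\min s)/2$ on $\sigma\cap Y_i$, and put $z=\sum z_ie_i$. Then $|z|^2=\sum z_i^2$.

For the upper bound, take a centre $v=\varepsilon z+\varepsilon^2y$ with $y\in\mathbb R^{q-1}$. For $x\in Y_i$, (4) gives
$$|x-v|^2=1+\varepsilon^2\Big[q\big((s-z_i)^2+w\big)+|z|^2-qz_i^2-2\langle u_i,y\rangle\Big]+O(\varepsilon^3).$$
The maximum of the bracket on $\sigma\cap Y_i$ is $q\kappa_i+|z|^2-qz_i^2-2\langle u_i,y\rangle$. The average of these $q$ maxima is $\kappa(\sigma)$. As $y$ varies, $(\langle u_i,y\rangle)_i$ runs through all vectors with sum zero, so we can make every maximum equal to $\kappa(\sigma)$. The central points lie well inside the resulting ball.

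For the lower bound, every probability distribution on $\sigma$ satisfies $(\operatorname{rad}\sigma)^2\ge\mathbb E|x|^2-|\mathbb Ex|^2$. Give each cluster mass $1/q$. In an arc cluster, split it equally between the extreme values of $s$ in $\sigma$. In a radial cluster, put it on a point of $\sigma$ with largest $w$. By (4),
$$\mathbb E|x|^2=1+\varepsilon^2\big(|z|^2+\kappa(\sigma)\big)+O(\varepsilon^3),\qquad \mathbb Ex=\varepsilon z+O(\varepsilon^2).$$
This gives the matching bound. ∎

### 6.3 Proof of Theorem A(2)

For $d=k=1$, the bound $\Omega(n)$ follows from $\chi(X)=n$. Otherwise put
$$b=\min(k,d+1),\qquad a=\Big\lfloor\frac{d+1-b}2\Big\rfloor,\qquad c=\Big\lfloor\frac{k-b}2\Big\rfloor,\qquad q=a+b .$$
Then $q\ge2$, $\;q-1+a\le d$, $\;b+2c\le k$, and $a+b+c=\lceil(d+k)/2\rceil$.

Take $b$ radial clusters, $a$ arc clusters, and $c$ disjoint groups of $N$ central points. Thus $n=(a+b+c)N$. Assign labels and grades as follows, with all unspecified coordinates of $\gamma$ equal to 0.

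- The $j$-th point of the $i$-th radial cluster has $w=-j$ and $\gamma_i=j$.
- Each central group has its own pair of coordinates among the last $k-b$. In that pair, its $j$-th point has the values $(j,N+1-j)$.

Consider the grades $p$ whose first $b$ coordinates lie in $\{1,\dots,N\}$, whose pair for each central group is $(j+1,N+1-j)$ for some $1\le j<N$, and whose remaining coordinate, if any, is 0. There are $N^b(N-1)^c$ of them. For each, we evaluate $\mu$ on
$$S_p=\{p\}\times\big\{r:\ |r^2-1+\varepsilon^2(p_1+\dots+p_b)|<\varepsilon^2/2\big\},$$
using the Čech model.

A simplex $\sigma$ has $\gamma(\sigma)=p$ exactly when it meets each central group in the prescribed pair $\{j,j+1\}$, and its largest index in the $i$-th radial cluster is $p_i$ for each $i\le b$. By Lemma 6, for small $\varepsilon$ its grade then lies in $S_p$ exactly when $\sigma$ is full and $\kappa(\sigma)=-(p_1+\dots+p_b)$.

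The $i$-th radial cluster contributes at least $-p_i$ to $\kappa(\sigma)$, and an arc cluster contributes at least 0. In both cases, equality holds exactly when $\sigma$ has a single point in the cluster.

So exactly $N^a$ simplices have grade in $S_p$, and each has $q+2c$ vertices. Hence $|\mu(S_p)|=N^a$. The sets $S_p$ are disjoint, so
$$\|\mu\|\ge N^{a+b}(N-1)^c=\Omega(n^{\lceil(d+k)/2\rceil}).$$

For $k=2$ we have $b=2$ and $c=0$. Let $\delta$ be $-j$ at the $j$-th point of the first radial cluster, $j$ at the $j$-th point of the second, and 0 on the arcs. The same count applies to $\gamma=(-\delta,\delta)$. ∎

### 6.4 Proof of Theorem B(2)

We build a set with large Euler characteristic, and then add points that switch one of its clusters on along a staircase with $N$ steps.

Put $a=\lceil d/2\rceil$ and $q=\lfloor d/2\rfloor+1$, so that $q-1+a=d$. Let $Y_2,\dots,Y_q$ be arc clusters.

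- For even $d$, let $Y_1$ be the radial cluster of the points $(1+j\varepsilon^3)u_1$, $1\le j\le N$, all with $w=0$.
- For odd $d$, let $Y_1$ be an arc cluster bent towards $e_2$, with points
$$x=\lambda u_1+\varepsilon qs\,e_1+\tfrac14\varepsilon^2q^2s^2e_2 .$$

In both cases (4) holds. Let $Y=\bigcup Y_i$, and define $r_\theta>0$ by $r_\theta^2=1+\varepsilon^2\theta/(N+1)$. We examine the radii $r_{j+1/2}$ for $j=0,\dots,N$, with $\varepsilon$ small.

**Euler characteristics.** By Lemma 6, the Čech complex of $Y$ is the same at all these radii. It consists of the sets that are not full, together with the full sets that have exactly one point in each arc cluster. In particular, it contains every edge.

The sum of $(-1)^{|\sigma|}$ is 0 over all subsets of $Y$, including the empty set. It is $(-1)^q$ over all full subsets, and $(-1)^qN^a$ over the full subsets in the complex. Therefore
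$$1-\chi=(-1)^q(N^a-1). \tag{5}$$
The Čech complex of $Y\setminus Y_1$ is a simplex, with $\chi=1$.

**Degrees.** Form $X$ by adding $2N$ points to $Y$: take $N$ *ballast* points within $\varepsilon$ of $-\frac32u_1$, and the *timers* $\tau_l=u_1+2r_le_2$ for $l=1,\dots,N$. Thus $n=(q+2)N$.

For every $x\in Y_1$ we have $|x-\tau_l|^2=4r_l^2+O(\varepsilon^4)$. This is immediate for even $d$. For odd $d$, it follows from
$$|x-\tau_l|^2=(\lambda-1)^2+\varepsilon^2q^2s^2+\big(2r_l-\tfrac14\varepsilon^2q^2s^2\big)^2$$
and $r_l=1+O(\varepsilon^2)$. So at radius $r_{j+1/2}$, each point of $Y_1$ is adjacent to exactly $j$ timers.

As $\varepsilon\to0$, the distances from the timers to the ballast and to $Y\setminus Y_1$ tend to limits greater than 2. The distance from the ballast to $Y_1$ tends to $5/2$. Its squared distance to each other cluster tends to $\frac{13}4-\frac3{q-1}<4$. At radius $r_{j+1/2}$ the degrees are therefore:

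| Points | Degree |
|---|---|
| timers | at most $2N\le qN$ |
| ballast | $qN$ |
| $Y_1$ | $qN+j$ |
| $Y\setminus Y_1$ | $qN+N$ |

For $1\le i\le N$, the set of points of degree at least $qN+i$ is thus $Y$ if $j\ge i$, and $Y\setminus Y_1$ if $j<i$.

Let $\chi(i,j)$ be the Euler characteristic of $\mathcal D(X)$ at $(qN+i,\,r_{j+1/2})$. By (3), for $1\le i<N$, the measure of $\{qN+i\}\times(r_{i-1/2},r_{i+1/2}]$ is
$$\chi(i,i)-\chi(i,i-1)-\chi(i+1,i)+\chi(i+1,i-1)=\chi(i,i)-1 .$$
By (5), this has absolute value $N^a-1$. These sets are disjoint, so
$$\|\mu\|\ge(N-1)(N^a-1)=\Omega(n^{\lceil d/2\rceil+1}).\qquad∎$$

## 7. Scope and open questions

Theorem A determines the worst-case size of 1-critical models of the whole filtration. Its lower bound is not asserted for multi-critical filtrations or for complexes that are correct only in low homological degrees. For example, the Čech $d$-skeleton has size $O(n^{d+1})$ for every $k$.

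Three gaps remain for the degree bifiltration.

1. For odd $d$, our simplicial model exceeds the lower bound by a factor $\log n$.
2. In the plane, the presentation has quadratic size, but our simplicial model and its construction are cubic.
3. For even $d\ge4$, our arguments place the worst-case presentation size only between $\Omega(n^{d/2+1})$ and $O(n^{d/2+2})$.

## References

1. Á. J. Alonso, M. Kerber, T. Lam, M. Lesnick. Delaunay bifiltrations of functions on point clouds. SODA 2024. arXiv:2310.15902.
2. Á. J. Alonso, M. Kerber, T. Lam, M. Lesnick, A. Rathod. Bifunction and interlevel Delaunay trifiltrations. SoCG 2026. arXiv:2605.21636.
3. I. Bárány, R. Howe, H. Scarf. The complex of maximal lattice free simplices. *Math. Programming* 66 (1994).
4. U. Bauer, H. Edelsbrunner. The Morse theory of Čech and Delaunay complexes. *Trans. AMS* 369 (2017).
5. D. Bayer, B. Sturmfels. Cellular resolutions of monomial modules. *J. Reine Angew. Math.* 502 (1998).
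6. N. Blaser, M. Brun. Relative persistent homology. *Discrete Comput. Geom.* 68 (2022).
7. N. Blaser, M. Brun, O. H. Gardaa, L. M. Salbu. Core bifiltration. arXiv:2405.01214.
8. A. J. Blumberg, M. Lesnick. Stability of 2-parameter persistent homology. *Found. Comput. Math.* 24 (2024).
9. K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4 (1989).
10. M. Clémot, J. Digne, J. Tierny. The sublevel Flood bifiltration: towards scalable 2-parameter persistent homology. arXiv:2610.05441.
11. D. Cohen-Steiner, H. Edelsbrunner, J. Harer. Stability of persistence diagrams. *Discrete Comput. Geom.* 37 (2007).
12. S. Cultrera di Montesano, O. Draganov, H. Edelsbrunner, M. Saghafian. Chromatic alpha complexes. arXiv:2212.03128.
13. H. Edelsbrunner. The union of balls and its dual shape. *Discrete Comput. Geom.* 13 (1995).
14. H. Edelsbrunner, E. P. Mücke. Simulation of simplicity. *ACM Trans. Graphics* 9 (1990).
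15. H. Edelsbrunner, J. Pach. Maximum Betti numbers of Čech complexes. SoCG 2024.
16. S. Funke, F. Weitbrecht. On the number of Delaunay triangles occurring in all contiguous subsequences. EuroCG 2020.
17. T. Guillaume. Holes in planar parallel sets: an integrated Betti-number bound and its pointwise failure. arXiv:2609.31691.
18. M. Kerber, B. Razanaparany. Topological inference for degree-Čech complexes. arXiv:2611.31505.
19. M. Lesnick, M. Wright. Interactive visualization of 2-D persistence modules. arXiv:1512.00180.
20. K. McCabe. Lower bounds for approximating the Vietoris–Rips filtration. arXiv:2607.06524.
21. P. McMullen. The maximum numbers of faces of a convex polytope. *Mathematika* 17 (1970).
22. D. R. Sheehy. A sparse Delaunay filtration. SoCG 2021.
23. S. Smale. A Vietoris mapping theorem for homotopy. *Proc. AMS* 8 (1957).
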